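\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{multicol}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{section-proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbf Z}
\newcommand\Q{\mathbf Q}
\newcommand\R{\mathbf R}
\newcommand\C{\mathbf C}
\newcommand\Spin{\mathbf{Spin}}
\newcommand\Pin{\mathbf{Pin}}
\newcommand\SO{\mathbf{SO}}
\newcommand\SU{\mathbf{SU}}
\newcommand\Symp{\mathbf{Sp}}
\newcommand\Or{\mathbf O}
\newcommand\Un{\mathbf U}
\newcommand\ida{\mathfrak a}
\newcommand\h{\mathfrak h}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Sym{Sym}
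\DeclareMathOperator\id{id}
\DeclareMathOperator\ord{ord}

\begin{document}

\title{Even spinor groups as framed boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R15 (55Q45, 19L20, 22E46)}

\begin{abstract}
Becker and Schultz conjectured that a compact connected Lie group of
large rank, furnished with an invariant framing, represents zero in
the stable homotopy groups of spheres.  We prove this for $\Spin(n)$,
and for every compact connected group which has $\SO(n)$ as a
quotient, for almost all even $n$.  The possible exceptions form a set
of density zero, and all but finitely many of them are congruent to
$6$ modulo $8$.
\end{abstract}

\maketitle

\section*{Introduction}

Gershenson \cite{gershenson} asked which elements of the stable
homotopy groups of spheres arise from compact Lie groups.  A basis of
the Lie algebra of such a group $G$ extends by translation to a
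framing, and so determines a class $[G]\in\pi^s_{\dim G}$, well
defined up to sign.  The groups $\Un(1)$, $\SU(2)$, $\SU(3)$ and
$\mathbf G_2$ give the nonzero elements $\eta$, $\nu$, $\bar\nu$ and
$\kappa$; see \cite{atiyah-smith}, \cite{wood}.  Becker and Schultz
\cite{becker-schultz} conjectured that this is a low-rank phenomenon,
and that $[G]=0$ as soon as the rank of $G$ is about ten.

The main general results are those of Knapp \cite{knapp} on the Adams
filtration of $[G]$ and the theorem of Ossa \cite{ossa} that
$72[G]=0$.  Astey, Guest and Pastor \cite{astey-guest-pastor} looked
for null-bordisms among the disc bundles associated with a subgroup
$\Un(1)$ or $\SU(2)$.  Kamata and Minami \cite{kamata-minami} showed
that $\SO(2m)$ bounds for $m\ge2$, and Minami \cite{minami;remarks}
did the same for $\SO(8m+1)$, $\SO(32m+3)$, $\Symp(8m)$ and
$\SU(8m+1)$.  A null-bordism of a group need not lift to a covering
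group, and these results do not determine $[\Spin(2m)]$.  That class
is the subject of this paper.  We prove two results about it, a
congruence theorem and a density theorem, both of which apply to every
compact connected Lie group $G$ that admits a surjective homomorphism
to $\SO(n)$.

The congruence theorem, Theorem \ref{theorem;congruence}, says that
$[G]=0$ if $n$ is a positive multiple of $8$, and also if $n$ is
sufficiently large and congruent to $2$ or $4$ modulo $8$.

The density theorem, Theorem \ref{theorem;density}, deals with the
remaining even residue class.  It says that the even integers $n$ for
which some such $G$ fails to bound form a set of density zero.

We therefore fall short of the full conjecture, even in type $D$.  A
thin subset of the class $6$ modulo $8$ is left undecided, the
half-spinor and adjoint groups are not covered, and except when $8$
divides $n$ we give no numerical value for ``sufficiently large.''

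The method is to let an odd orthogonal group $\Or(k)$ act freely on
$G$ from both sides at once, with reflections acting through an outer
automorphism, and to fill in the orbits by means of a system of
quadratic equations.  The tangent bundle of the resulting manifold
comes from a virtual representation of $\Or(k)$, which we can vary by
varying the action.  As in Ossa's work, the Adams conjecture then
converts the problem into a calculation in a representation ring.

A stronger statement than ours, namely that $[\Spin(n)]=0$ for all
$n\ge8$, appears together with similar statements for the other simple
groups in \cite{minami;simple} and \cite{minami;remark}.  The argument
of \cite{minami;remark}, which is presented as an improved version of
that of \cite{minami;simple}, consists in showing that a certain
stable cohomotopy class of $G/S$ vanishes, where $S$ is a circle
subgroup.  In Appendix \ref{section;circle} we show that for simply
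connected $G$ this class is nonzero for every choice of $S$.  We
accordingly treat the statement as unproved and make no use of it.

\tableofcontents

\section{Free actions and framed bordism}\label{section;bordism}

In this section we give a sufficient condition for a framed manifold
with a free action of an orthogonal group to bound at the prime $2$.
For the group $\Or(1)$ the null-bordism is the interval bundle
associated with a double covering, which is the real analogue of the
disc bundles of \cite{astey-guest-pastor}.  For larger groups it can
be regarded as a geometric counterpart of the stable splittings of
classifying spaces due to Snaith \cite{snaith} and to Mitchell and
Priddy \cite{mitchell-priddy}, although we will not need those
results.

\subsubsection*{Notation}

Throughout the paper $N=2r$ is a nonnegative even integer, $k=N+1$,
and $H=\Or(k)$.  All modules are real and finite-dimensional, and we
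do not distinguish between a module and its class in the real
representation ring $RO(H)$.  We denote the standard module $\R^k$ by
$U$, so that the Lie algebra of $H$ is $\h=\Lambda^2U$.  For
$V\in RO(H)$ we put $\overline V=V-\dim V$.  The exterior power
operations are denoted by $\lambda^i$ and the Adams operations by
$\psi^i$.  An index of notation follows the appendix.

\subsection{The cone on the orbit map}

Let $M$ be a nonempty closed manifold on which $H$ acts smoothly and
freely.  Let $Y=M/H$ and let $C=Y\cup\operatorname{cone}(M)$ be the
mapping cone of the orbit map.  The pullback to $M$ of the principal
bundle $M\to Y$ has a tautological section.  This section extends the
bundle to a principal $H$-bundle over $C$, and forming associated
vector bundles gives a homomorphism of $\lambda$-rings
$$c\colon RO(H)\longrightarrow KO(C).$$
The space $C$ is a connected finite complex, so its stable spherical
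fibrations form a finite abelian group.  Let $\mathcal F(C)$ be the
$2$-primary part of this group.  For $x\in RO(H)$ of dimension $0$ we
let $j(x)\in\mathcal F(C)$ be the $2$-primary component of the
spherical fibration of $c(x)$.  The map $j$ is additive.

\begin{lemma}\label{lemma;kernel}
Let $x$, $z\in RO(H)$ be of dimension $0$.
\begin{enumerate}
\item\label{item;product}
If the image of $x$ in $KO(Y)$ is zero, then $j(xz)=0$.
\item\label{item;adams}
$j(\psi^mx-x)=0$ for all odd $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the hypothesis of \eqref{item;product} the class $c(x)$ lifts to
$KO(C,Y)$.  The class $c(z)$ lifts to $KO(C,\operatorname{cone}(M))$,
because the cone is contractible.  Hence $c(xz)$ lifts to $KO(C,C)=0$.
The Adams conjecture, proved in \cite{quillen} and
\cite{becker-gottlieb}, states that for a real virtual bundle $y$ over
a finite complex there is an $e$ such that $m^e(\psi^my-y)$ is stably
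fibre homotopy trivial.  This gives \eqref{item;adams}.
\end{proof}

\subsection{A null-bordism}

Let $H$ act trivially on $\R^k$, on $\R^N$ and on the space $\Sym_k$
of symmetric $k\times k$-matrices.  Form the $H$-modules
$$
A=\Hom(U,\R^k)\oplus\Hom(\R^k,\R^N),\qquad
B=\Sym_k\oplus\Hom(U,\R^N),
$$
and define an equivariant map $F\colon A\times[-1,1]\to B$ by
$$F(x,y,t)=(xx^*-y^*y-t\id,\;yx).$$

\begin{lemma}\label{lemma;quadric}
\begin{enumerate}
\item\label{item;compact}
The zero set of $F$ is compact and has no points with $t=-1$.
\item\label{item;orbit}
The zero set of $F(\cdot,\cdot,1)$ is a single free $H$-orbit $O$,
along which $F(\cdot,\cdot,1)$ is a submersion.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(x,y,t)=0$.  Since $yx=0$, the symmetric matrices $xx^*$ and
$y^*y$ are orthogonal for the trace form, and so
$\|xx^*\|^2+\|y^*y\|^2=kt^2$.  Hence the zero set is bounded.  If
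$t=-1$, then $y^*y=\id+xx^*$ is invertible, which is impossible
because $N<k$.  This proves \eqref{item;compact}.  If $t=1$, then
$xx^*=\id+y^*y$ is invertible, so $y=0$ and $x$ is an isometry.  Such
pairs make up one free orbit.  The derivative at a point of this orbit
is $(\dot x,\dot y)\mapsto(\dot xx^*+x\dot x^*,\dot yx)$, which is
surjective.
\end{proof}

Now suppose that we are given an $H$-module $E$ and an equivariant
isomorphism $TM\cong M\times E$.  A basis of $E$ then gives a framing
of $M$, and we denote the framed bordism class by $[M]$.

\begin{theorem}\label{theorem;bordism}
Let $\theta=\overline E+\overline U-\overline\h$.  If $j(\theta)=0$,
then $[M]$ has odd order.
\end{theorem}

\begin{proof}
The map $F$ defines a section of the vector bundle with fibre $B$ over
the manifold $(M\times A\times[-1,1])/H$.  By Lemma
\ref{lemma;quadric} this section has a compact zero set and is
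transverse to the zero section near the boundary.  We make it
transverse everywhere by a perturbation with compact support in the
interior.  The zero set $Z$ of the perturbed section is a compact
manifold with boundary $(M\times O)/H$.  Choosing a point $o\in O$ we
identify the boundary with $M\times\{o\}=M$.  The projection $Z\to Y$
then restricts on $\partial Z$ to the orbit map.

Let $\tilde Z\subset M\times A\times[-1,1]$ be the inverse image of
$Z$.  On $\tilde Z$ there are exact sequences of equivariant vector
bundles
$$
0\to T\tilde Z\to E\oplus A\oplus\R\to B\to0,\qquad
0\to\h\to T\tilde Z\to TZ\to0,
$$
where each module stands for the corresponding product bundle and $TZ$
is pulled back from $Z$.  Splitting these sequences and dividing by
$H$ gives an isomorphism
\begin{equation}\label{equation;tangent}
TZ\oplus(\h\oplus B)_Z\cong(E\oplus A\oplus\R)_Z,
\end{equation}
where $V_Z$ denotes the pullback to $Z$ of the bundle
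$(M\times V)/H\to Y$.  Since $\overline A-\overline B=\overline U$,
the stable tangent bundle of $Z$ is associated with $\theta$.

Over $\partial Z$ the tautological section trivializes each $V_Z$, so
\eqref{equation;tangent} restricts to a stable framing of $M$.  We
claim that up to sign this is the given framing.  Along $M\times\{o\}$
we have $T\tilde Z=TM\oplus T_oO\oplus\R$.  The first exact sequence
is there the direct sum of the given isomorphism $TM\cong M\times E$
and a sequence which does not depend on the point of $M$.  The second
sequence is split by the subbundle $TM\oplus\R$, and the resulting
isomorphism $TM\oplus\h\to TM\oplus T_oO$ is triangular, with the
identity of $TM$ and a constant isomorphism $\h\cong T_oO$ on the
diagonal.  We can deform the off-diagonal term to zero, and any two
splittings are homotopic, so the claim follows.

Attach a collar $M\times[0,1]$ to $Z$ and map it onto the cone in $C$.
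We obtain a map $Z\to C$ which sends $\partial Z$ to the vertex,
together with an identification of the stable normal bundle of $Z$
with the pullback of $-c(\theta)$ which extends the framing of the
boundary.  By the Pontryagin--Thom construction, $[M]$ is in the
kernel of the map
$$\pi_*^s\longrightarrow\pi_*\bigl(C^{-c(\theta)}\bigr)$$
induced by the inclusion of the vertex, where $C^{-c(\theta)}$ is the
Thom spectrum.  If $j(\theta)=0$, then the spherical fibration of
$-c(\theta)$ has odd order, and hence its fibrewise localization at
$2$ is trivial.  In that case $C^{-c(\theta)}$ is $2$-locally
equivalent to the suspension spectrum of $C_+$, and the sphere over
the vertex is a retract.  Therefore $[M]$ vanishes after localizing at
$2$.
\end{proof}

\section{Two-sided actions on spinor groups}\label{section;actions}

We will apply Theorem \ref{theorem;bordism} to actions of the form
$g\mapsto pgq^{-1}$, which are familiar from the work of Gromoll and
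Meyer \cite{gromoll-meyer}.  Such an action is described by two
representations of $H$.  Their difference governs the relations in the
K-theory of the orbit space, whereas the tangent bundle depends only
on the first.  We can thus hold the relations fixed while we adjust
the tangent bundle.  The outcome is a purely algebraic criterion,
Theorem \ref{theorem;criterion}.

\subsubsection*{Notation}

Since $k=2r+1$ is odd, $H=\SO(k)\times\{\pm1\}$.  Let $\xi$ be the
determinant character of $H$ and put $\eps=\xi-1$, so that
$\eps^2=-2\eps$.  Let $t_1,\dots,t_r$ be the standard characters of
the maximal torus $T$ of $\SO(k)$ and put $y_i=t_i+t_i^{-1}-2$.  Then
$RO(\SO(k))$ is the ring of symmetric polynomials in the $y_i$ with
integer coefficients, and
\begin{equation}\label{equation;adams}
\psi^2y_i=y_i(4+y_i),\qquad\psi^3y_i=y_i(3+y_i)^2.
\end{equation}
We write $\Z_2$ for the ring of $2$-adic integers and $\ord$ for its
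valuation.  We put
$$
R_0=\Z_2\otimes RO(\SO(k)),\qquad R=\Z_2\otimes RO(H)=R_0\oplus\eps R_0,
$$
and denote the augmentation ideals of these rings by $I_0$ and $I$.
The operation $\lambda^2$ extends to $R$ by the formula
$\lambda^2x=(x^2-\psi^2x)/2$.  It satisfies
$$
\lambda^2(x+z)=\lambda^2x+xz+\lambda^2z,\qquad
\lambda^2(\alpha x)=\alpha\lambda^2x+\tbinom\alpha2x^2
$$
for $x$, $z\in R$ and $\alpha\in\Z_2$.  For $\nu\in\Z_2$ define
$q_\nu\colon I\to I$ by
$$q_\nu(x)=\nu x+\lambda^2x.$$
If $W$ is a module of dimension $n$, then
$\overline{\Lambda^2W}=q_n(\overline W)$.  In particular
$\overline\h-\overline U=q_N(\overline U)$.

\subsection{Admissible and negligible elements}

\begin{definition}
An element $u\in RO(H)$ is \emph{admissible} if its Stiefel--Whitney
classes $w_1(u)$ and $w_2(u)$ are zero and its character vanishes at
the identity of $H$ and nowhere else.  Given an admissible $u$, we let
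$\ida(u)$ be the ideal of $R$ generated by the $\lambda^iu$ with
$i\ge1$, and we put
$$\n(u)=\ida(u)I+\sum_{m\text{ odd}}(\psi^m-1)I.$$
We call the elements of the $\Z_2$-module $\n(u)$ \emph{negligible}.
\end{definition}

\begin{example}\label{example;admissible}
The condition on the character holds for $\overline V$ whenever $V$ is
a faithful module.  Hence $4\overline U$ is admissible.  In checking
other examples we will use the formul{\ae} $w_1(xz)=0$ and
$w_2(xz)=w_1(x)w_1(z)$ for $x$ and $z$ of dimension $0$, which follow
from the splitting principle.
\end{example}

\begin{lemma}\label{lemma;exponent}
Let $u$ be admissible.  Then $2^eI\subseteq\n(u)$ for some $e$.
\end{lemma}

\begin{proof}
It is enough to work with integer coefficients, so in this proof $I$
and $\ida=\ida(u)$ denote the corresponding ideals of $RO(H)$.  Every
ring homomorphism $RO(H)\to\C$ is evaluation at a point $h$ of the
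complex algebraic group $T_\C\times\{\pm1\}$.  By Newton's identities
$\psi^iu\in\ida$ for all $i\ge1$.  If $\ida$ vanishes at $h$, the
character of $u$ therefore vanishes at all positive powers of $h$, and
hence on the algebraic subgroup generated by $h$.  Were this subgroup
nontrivial, it would contain a nontrivial element of finite order.
Such an element lies in $H$, contrary to admissibility.  Thus $h=1$.
Since $RO(H)$ is finitely generated, the Nullstellensatz gives
positive integers $d$ and $l$ with $dI^l\subseteq\ida$, whence
$dI^{l+1}\subseteq\ida I$.

The abelian group $I/I^{l+1}$ is finitely generated.  Because
$\eps^{l+1}=(-2)^l\eps$, the vector space $\Q\otimes(I/I^{l+1})$ is
spanned by the symmetric polynomials in the $y_i$ without constant
term.  It has a finite filtration by order of vanishing at $y=0$, and
by \eqref{equation;adams} the operation $\psi^3$ acts on the $s$th
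graded piece as multiplication by $9^s$, where $s\ge1$.  Hence
$\psi^3-1$ has finite cokernel on $I/I^{l+1}$.  It follows that
$I/(\ida I+(\psi^3-1)I)$ is annihilated by a positive integer.
\end{proof}

\subsection{The criterion}

\begin{definition}
An even integer $n\ge4$ is \emph{bounding} if $[G]=0$ for every
compact connected Lie group $G$ which admits a surjective homomorphism
to $\SO(n)$.  We denote by $\Omega$ the set of all $\nu\in2\Z_2$ which
have a neighbourhood in which all but finitely many positive even
integers are bounding.
\end{definition}

The set $\Omega$ is open, and a compact subset of $\Omega$ contains
only finitely many positive integers which are not bounding.  We will
use the right-invariant framing of $G$.  This is no restriction, as
inversion interchanges left- and right-invariant framings.

\begin{proposition}\label{proposition;action}
Let $u$ be admissible and let $W$ be an $H$-module of even dimension
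$n\ge4$ such that $W'=W+u$ is also a module.  If
$q_n(\overline W)-q_N(\overline U)\in\n(u)$, then $n$ is bounding.
\end{proposition}

\begin{proof}
Let $\pi\colon G\to\SO(n)$ be surjective and let $K$ be the identity
component of its kernel.  Then $G$ is the quotient of
$\Spin(n)\times K$ by a finite subgroup of $\{\pm1\}\times K$.  The
group
$$
\Gamma=\{\,(p,q)\in\Pin(n)\times\Pin(n)\mid
pq^{-1}\in\Spin(n)\,\}\big/\{\pm(1,1)\}
$$
acts on $\Spin(n)$ by $g\mapsto pgq^{-1}$.  Letting it act trivially
on $K$ we get an action on $G$.  The group $\Gamma$ is a double
covering of the group of pairs of orthogonal matrices with equal
determinants, and the class of this covering is the sum of the second
Stiefel--Whitney classes of the two factors.  Let $\rho$ and
$\rho'\colon H\to\Or(n)$ be the representations afforded by $W$ and
$W'$.  They have the same $w_1$ and $w_2$, so $(\rho,\rho')$ lifts to
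a homomorphism $H\to\Gamma$.  The resulting action of $H$ on $G$
satisfies
\begin{equation}\label{equation;action}
\pi(h\cdot g)=\rho(h)\pi(g)\rho'(h)^{-1}.
\end{equation}
If $h$ has a fixed point, then $\rho(h)$ and $\rho'(h)$ are conjugate,
so the character of $u$ vanishes at $h$, so $h=1$.  Thus the action is
free, and the constructions of \S\,\ref{section;bordism} apply to
$M=G$.

By \eqref{equation;action} the linear maps $\pi(g)$ define an
equivariant isomorphism $G\times W'\to G\times W$.  Therefore $u$, and
with it each $\lambda^iu$ for $i\ge1$, maps to zero in $KO(G/H)$.  The
map $j$ extends $\Z_2$-linearly to $I$, and Lemma \ref{lemma;kernel}
shows that it vanishes on $\n(u)$.  Right translation gives an
equivariant isomorphism $TG\cong G\times E$, where $E$ is the direct
sum of $\Lambda^2W$ and a trivial module.  The element $\theta$ of
Theorem \ref{theorem;bordism} is therefore
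$q_n(\overline W)-q_N(\overline U)$, and we conclude that $[G]$ has
odd order.

On the other hand $2[G]=0$, for the following well-known reason.
Conjugation by a reflection induces an automorphism of $G$ whose
derivative has determinant $(-1)^{n-1}=-1$.  It carries an invariant
framing to an invariant framing of the opposite orientation, and so
$[G]=-[G]$.
\end{proof}

We can now dispense with the requirement that $W$ be a true module.

\begin{theorem}\label{theorem;criterion}
Let $\nu\in2\Z_2$.  Suppose that for some even $N\ge0$ there exist an
admissible $u\in RO(H)$ and an $x\in I$ such that
$$q_\nu(x)\equiv q_N(\overline U)\mod\n(u).$$
Then $\nu\in\Omega$.
\end{theorem}

\begin{proof}
Choose $e$ as in Lemma \ref{lemma;exponent}.  The elements
$\overline V$, where $V$ ranges over the nontrivial irreducible
modules, form a $\Z_2$-basis of $I$, and only finitely many of them
occur in $x$ or $u$.  Hence there is an $x'\equiv x\bmod2^{e+1}I$ such
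that the coefficients of both $x'$ and $x'+u$ are nonnegative
integers.  For all sufficiently large $n$ the elements $W=n+x'$ and
$W+u$ are then modules of dimension $n$.  From
$$
\lambda^2(x+2^{e+1}z)=\lambda^2x+2^{e+1}xz+2^{2e+1}z^2-2^e\psi^2z
$$
we see that $q_n(x')\equiv q_\nu(x)\bmod2^eI$ if $n\equiv\nu\bmod2^e$.
By Proposition \ref{proposition;action} every sufficiently large even
$n$ in this residue class is bounding.
\end{proof}

\section{The congruence theorem}\label{section;congruence}

We will verify the criterion on the residue classes $0$, $2$ and $4$
modulo $8$, taking $N$ equal to $0$, $2$ and $4$, respectively.  In
the first two cases the obvious choice $x=\overline U$ succeeds.  In
the third we deform $x$.  The notation is that of
\S\,\ref{section;actions}.

\subsection{The groups $\Or(1)$ and $\Or(3)$}

\begin{proposition}\label{proposition;zero}
Every positive multiple $n$ of $8$ is bounding.
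\end{proposition}

\begin{proof}
Take $N=0$, $u=4\eps$ and $W=\xi+(n-1)$.  Then $W+u=5\xi+(n-5)$ is a
module and $q_n(\overline W)-q_0(\overline U)=n\eps$.  This is
negligible because $u\eps=-8\eps$.  Now apply Proposition
\ref{proposition;action}.
\end{proof}

\begin{proposition}\label{proposition;two}
$2+8\Z_2\subseteq\Omega$.
\end{proposition}

\begin{proof}
Take $N=2$ and write $a=y_1$, so that $R_0=\Z_2[a]$ and $U=\xi(3+a)$.
Put
$$
u=6a+a^2+\eps(36+5a),\qquad f=(7+8\xi)a,\qquad v=f+5\eps.
$$
Since $w_1(a)=0$, Example \ref{example;admissible} shows that $w_1$
and $w_2$ vanish on each of $6a$, $a^2$, $36\eps$ and $\eps a$.  The
character of $a$ takes values in $[-4,0]$ and vanishes on $\SO(3)$
only at the identity.  The character of $u$ is $a(6+a)$ where $\xi=1$
and $a^2-4a-72$ where $\xi=-1$.  Hence $u$ is admissible.  We assert
that
\begin{equation}\label{equation;three}
120\,\overline U=(\psi^3-1)f-uv.
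\end{equation}
By \eqref{equation;adams} we have $(\psi^3-1)a=8a+6a^2+a^3$.  For
$\xi=1$ the right-hand side of \eqref{equation;three} is
$$15(8a+6a^2+a^3)-15a(6a+a^2)=120a,$$
and for $\xi=-1$ it is
$$-(8a+6a^2+a^3)+(a^2-4a-72)(a+10)=120(-6-a).$$
This proves \eqref{equation;three}, which implies that $8\overline U$
is negligible.  So is
$q_\nu(\overline U)-q_2(\overline U)=(\nu-2)\overline U$ for every
$\nu\in2+8\Z_2$, and Theorem \ref{theorem;criterion} applies.
\end{proof}

\subsection{The group $\Or(5)$}

Here $N=4$ and $\nu\in4+8\Z_2$.  Write $a=y_1+y_2$ and $b=y_1y_2$, so
that $R_0=\Z_2[a,b]$ and $U=\xi(5+a)$.  By \eqref{equation;adams},
$\psi^2a=4a+a^2-2b$ and $\psi^2b=b(16+4a+b)$.  Hence
\begin{equation}\label{equation;lambda}
\begin{gathered}
\lambda^2a=b-2a,\qquad\lambda^2b=-8b-2ab,\\
\lambda^2(a^2)=-2(2a-b)^2-2a^2(2a-b).
\end{gathered}
\end{equation}
Since $\psi^2\eps=0$, for $x_0\in I_0$ and $x_1\in R_0$ we have
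\begin{equation}\label{equation;components}
\lambda^2(x_0+\eps x_1)=\lambda^2x_0+\eps x_1(x_0-x_1).
\end{equation}
We take $u=\Lambda^2U+3U+\xi-26$.  As $\Lambda^2U=10+3a+b$, this can
be written as
$$u=u_0+\eps u_1,\qquad u_0=6a+b,\qquad u_1=16+3a.$$
The standard and adjoint modules of $\SO(5)$ have the same second
Stiefel--Whitney class, so $w_2(u_0)=0$.  It now follows from Example
\ref{example;admissible} that $u$ is admissible.  Put
$u'=\lambda^2u=u_0'+\eps u_1'$.  By \eqref{equation;lambda} and
\eqref{equation;components},
\begin{equation}\label{equation;u-prime}
u_0'=(4a-2)u_0-9a^2,\qquad u_1'=u_1(u_0-u_1).
\end{equation}
We first solve the congruence of Theorem \ref{theorem;criterion} on
the identity component of $H$.

\begin{lemma}\label{lemma;five}
There exist $\alpha\in4\Z_2$, $\beta$, $\gamma\in\Z_2$ and $v$,
$v'\in I_0$ such that the element $\delta=\alpha a+\beta b+\gamma a^2$
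satisfies
$$q_\nu(a+\delta)-q_4(a)=u_0v+u_0'v'.$$
\end{lemma}

\begin{proof}
By \eqref{equation;u-prime} the ideals $(u_0,u_0')$ and $(6a+b,a^2)$
of $R_0$ are equal.  Modulo $(u_0,u_0')I_0$ we therefore have
$ab\equiv-6a^2$, $b^2\equiv36a^2$ and $a^2I_0\equiv0$, and hence
$\lambda^2b\equiv-8b+12a^2$ and $\lambda^2(a^2)\equiv-128a^2$.  It
follows that
$$q_\nu(a+\delta)-q_4(a)=(\nu-4)a+(\nu+a)\delta+\lambda^2\delta$$
is congruent to
$$
\bigl(\nu-4+(\nu-2)\alpha\bigr)a+\bigl(\alpha+(\nu-8)\beta\bigr)b
+\bigl(\sigma+(\nu-128)\gamma\bigr)a^2,
$$
where
$$
\sigma=\binom{\alpha+1}2+6\beta-6\alpha\beta+36\binom\beta2.
$$
We have $\ord(\nu-2)=1$ and $\ord(\nu-8)=\ord(\nu-128)=2$.  The first
two coefficients vanish for $\alpha=-(\nu-4)/(\nu-2)\in4\Z_2$ and
$\beta=-\alpha/(\nu-8)\in\Z_2$.  For these values
$\alpha\equiv4\beta\bmod8$, so $\sigma\equiv2\beta+6\beta\equiv0
\bmod4$.  Hence $\gamma=-\sigma/(\nu-128)$ is in $\Z_2$, and this
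choice kills the third coefficient.
\end{proof}

\begin{proposition}\label{proposition;four}
$4+8\Z_2\subseteq\Omega$.
\end{proposition}

\begin{proof}
Let $\delta$, $v$ and $v'$ be as in Lemma \ref{lemma;five}.  We have
$\overline U=a+\eps(5+a)$, and we look for $x$ of the form
$\overline U+\delta+\eps\tau$ with $\tau\in R_0$.  By
\eqref{equation;components},
\begin{equation}\label{equation;five}
q_\nu(x)-q_4(\overline U)=uv+u'v'+\eps(p-s\tau-\tau^2),
\end{equation}
where
$$
p=(5+a)(\nu-4+\delta)-u_1v-u_1'v',\qquad s=10-\nu+a-\delta.
$$
The module $\n(u)$ contains $uv$ and $u'v'$, as well as all multiples
of $\eps u=\eps(u_0-2u_1)$ and $\eps u'=\eps(u_0'-2u_1')$.  It is
therefore enough to solve $\tau^2+s\tau=p$ in the ring
$$L=R_0/(u_0-2u_1,\;u_0'-2u_1').$$
We have $u_0-2u_1=b-32$.  Substituting $b=32$ in
\eqref{equation;u-prime} we find
$$L=\Z_2[a]/(3a^2+76a+576).$$
This is a complete local ring with maximal ideal $\m=(2,a)$.  The
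ideal $4\m$ contains $a^2$, $b$, $\nu-4$ and $\delta$.  It also
contains $u_1a$ and $u_1b$, and $u_1'$ is a multiple of $u_1$.  Hence
$p\in4\m$.  Furthermore $s\equiv6+a$ and so $s^2\equiv4$ modulo $4\m$,
which means that $s^2$ is $4$ times a unit.  Thus $p=s^2\mu$ for some
$\mu\in\m$.  By Hensel's lemma the equation $z^2+z=\mu$ has a solution
in $L$, and $\tau=sz$ then solves $\tau^2+s\tau=p$.  Lifting $\tau$ to
$R_0$ makes \eqref{equation;five} negligible, so $\nu\in\Omega$ by
Theorem \ref{theorem;criterion}.
\end{proof}

\begin{theorem}\label{theorem;congruence}
There is an integer $n_0$ with the following property.  Let $G$ be a
compact connected Lie group which has $\SO(n)$ as a quotient.  If $n$
is a positive multiple of $8$, or if $n\ge n_0$ and $n$ is congruent
to $2$ or $4$ modulo $8$, then $[G]=0$.
\end{theorem}

\begin{proof}
The first case is Proposition \ref{proposition;zero}.  The second
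follows from Propositions \ref{proposition;two} and
\ref{proposition;four}, because the sets $2+8\Z_2$ and $4+8\Z_2$ are
compact.
\end{proof}

\section{The density theorem}\label{section;density}

In the residue class $6$ modulo $8$ we let $N$ grow.  For each $N$ the
choice $x=\overline U$ shows that $\Omega$ contains some neighbourhood
of $N$, but Lemma \ref{lemma;exponent} says nothing about its size.
By deforming $x$ within the ideal $\ida(u)$, where the problem becomes
linear, we will obtain a neighbourhood whose measure is comparable to
$1/N$.  In this section $\nu$ denotes an element of $6+8\Z_2$.

\subsection{A binomial sum}

The estimate \eqref{equation;weisman} in the following proof is a
special case of a congruence of Weisman \cite{weisman}.

\begin{lemma}\label{lemma;binomial}
Let $t\ge3$ and $i=2^t$.  Then
$$\Sigma=\sum_{l=1}^i(-1)^l\binom il(2\nu)^{\ord(l)}$$
has valuation exactly $2t$.
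\end{lemma}

\begin{proof}
For $s\ge0$ let $D_s$ be the sum of the numbers $(-1)^l\binom il$ over
all multiples $l$ of $2^s$ with $0\le l\le i$.  Then $D_0=0$, $D_t=2$
and $D_{t+1}=1$, and
\begin{equation}\label{equation;abel}
\Sigma=\sum_{s=0}^t(2\nu)^s(D_s-D_{s+1})
=(2\nu-1)\sum_{s=1}^t(2\nu)^{s-1}D_s-(2\nu)^t.
\end{equation}
Let $1\le s\le t$.  The constant coefficient of $(1-X)^i$ in the ring
$\Z[X]/(X^{2^{s-1}}+1)$ is $2D_s-D_{s-1}$.  In this ring
$(1-X)^{2^{s-1}}$ is divisible by $2$, so
$\ord(2D_s-D_{s-1})\ge2^{t-s+1}$.  By induction on $s$ we get
\begin{equation}\label{equation;weisman}
\ord(D_s)\ge2^{t-s+1}-1.
\end{equation}
Since $\ord(2\nu)=2$, the terms with $s\le t-2$ on the right of
\eqref{equation;abel} have valuation at least $2t+1$.  Therefore
$$
\Sigma\equiv(2\nu)^{t-2}\bigl((2\nu-1)(D_{t-1}+4\nu)-4\nu^2\bigr)
\mod2^{2t+1},
$$
and it remains to show that the second factor is $16$ modulo $32$.

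We have $D_{t-1}=2+\binom i{i/2}$.  If $m$ is a multiple of $4$, then
$$
\binom{2m}m\Big/\binom m{m/2}
=\prod_{\substack{0<l<m\\l\text{ odd}}}\frac{m+l}l
=\prod_{\substack{0<l<m/2\\l\text{ odd}}}
\Bigl(1+\frac{2m^2}{l(m-l)}\Bigr)\equiv1\mod32.
$$
Hence $\binom i{i/2}\equiv\binom42=6$ and $D_{t-1}\equiv8$ modulo
$32$.  As $\nu\equiv6\bmod8$, we have $D_{t-1}+4\nu\equiv0$ and
$4\nu^2\equiv16$ modulo $32$, as required.
\end{proof}

\subsection{Linearization}

\begin{proposition}\label{proposition;six}
Suppose that $\nu\equiv N\bmod2^{t+2}$, where $t\ge3$ and
$0\le N<2^{t-2}$.  Then $\nu\in\Omega$.
\end{proposition}

\begin{proof}
The integer $N$ is even, so $k=N+1$ satisfies $4k<2^t$.  Take
$u=4\overline U$ and write $\ida=\ida(u)$ and $\n=\n(u)$.  Because
$\ida I\subseteq\n$, the map $q_\nu\colon\ida\to I/\n$ is
$\Z_2$-linear, and for $\delta\in\ida$ we have
$$
q_\nu(\overline U+\delta)-q_N(\overline U)\equiv
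(\nu-N)\overline U+q_\nu(\delta)\mod\n.
$$
Let $P$ be the cokernel of $q_\nu\colon\ida\to I/\n$.  The element
$(\nu-N)\overline U$ is a multiple of $2^tu$, so by Theorem
\ref{theorem;criterion} it suffices to prove that $2^tu=0$ in $P$.

Put $z_l=(-1)^{l-1}\lambda^lu$.  We claim that
\begin{equation}\label{equation;indecomposable}
\psi^mz_l\equiv mz_{ml},\qquad\lambda^2z_l\equiv-z_{2l}\mod\ida^2.
\end{equation}
It is enough to check this when $u$ is the generator of the free
$\lambda$-ring, which is the polynomial ring in the $\lambda^lu$.
There the group of indecomposables is torsion-free, and Newton's
identities give $\psi^lu\equiv lz_l$.  The first congruence now
follows from $\psi^m\psi^l=\psi^{ml}$ and the second from
$2\lambda^2z_l=z_l^2-\psi^2z_l$.

By \eqref{equation;indecomposable} the relations $z_{2l}=\nu z_l$ and,
for odd $m$, $mz_{ml}=z_l$ hold in $P$.  Hence
$$z_l=\frac{(2\nu)^{\ord(l)}}l\,u$$
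in $P$; note that the coefficient is a $2$-adic integer.  Let $i=2^t$.
Since $4k\le i-1$, the element $u+i-1$ is a module of dimension $i-1$,
and so
$$
0=\lambda^i(u+i-1)=\sum_{l=1}^i(-1)^{l-1}\binom{i-1}{l-1}z_l.
$$
Using $\binom{i-1}{l-1}/l=\binom il/i$ we conclude that the $2$-adic
integer $\Sigma/i$ annihilates $u$ in $P$.  By Lemma
\ref{lemma;binomial} this integer is $2^t$ times a unit.
\end{proof}

\begin{theorem}\label{theorem;density}
The positive even integers which are not bounding form a set of
natural density zero.  In particular $[\Spin(2m)]=0$ for all $m$
outside a set of density zero.
\end{theorem}

\begin{proof}
By Theorem \ref{theorem;congruence} the compact set
$2\Z_2\setminus\Omega$ is contained in $6+8\Z_2$.  If the binary
digits of $\nu\in6+8\Z_2$ in the four places $t-2$, $t-1$, $t$, $t+1$
are zero, then $t\ge5$ and the hypothesis of Proposition
\ref{proposition;six} is satisfied.  Thus no element of
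$2\Z_2\setminus\Omega$ has four consecutive zero digits, and so this
set has Haar measure zero.  It can therefore be covered by finitely
many residue classes whose total density is as small as we please.
The complement of these classes in $2\Z_2$ is a compact subset of
$\Omega$, and hence contains only finitely many positive integers
which are not bounding.
\end{proof}

\appendix

\section{Circle subgroups and the $J$-homomorphism}
\label{section;circle}

This appendix justifies the remark made in the introduction concerning
\cite{minami;remark}.  It is not used elsewhere in the paper.  Let $S$
be a circle subgroup of a compact connected Lie group $G$ and let
$\zeta$ be the complex line bundle over $G/S$ whose circle bundle is
$G$.  Let $\beta$ be the Bott element and $J$ the complex
$J$-homomorphism.  Ossa \cite{ossa} showed that $[G]$ is, up to sign,
the Kronecker product of the stable cohomotopy class
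$$J(\beta\zeta)\in\pi_s^{-1}(G/S)$$
with the framed fundamental class of $G/S$.  In \cite{minami;remark}
the vanishing of $[G]$ is deduced from the assertion that
$J(\beta\zeta)=0$ for a suitable $S$.

\begin{section-proposition}
If $G$ is simply connected, then for every circle subgroup $S$ the
order of $J(\beta\zeta)$ is divisible by $24$.
\end{section-proposition}

\begin{proof}
The boundary map $\pi_2(G/S)\to\pi_1(S)$ is surjective, so there is a
map $f\colon S^2\to G/S$ for which $f^*\zeta$ is the Hopf bundle.
Under the splitting $\pi_s^{-1}(S^2)\cong\pi_1^s\oplus\pi_3^s$ the
second component of $f^*J(\beta\zeta)$ is $J(\beta(f^*\zeta-1))$.  By
Bott periodicity $\beta(f^*\zeta-1)$ generates $\pi_3(\Un)$.  The map
$\pi_3(\Un)\to\pi_3(\Or)$ is an isomorphism and
$J\colon\pi_3(\Or)\to\pi_3^s\cong\Z/24\Z$ is surjective (see
\cite{adams}), so this component has order $24$.
\end{proof}

\section*{Index of Notation}

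\begin{multicols}{2}
\footnotesize\parindent0pt
$\ida(u)$, ideal generated by the $\lambda^iu$, \S\,2.1\par
$C$, mapping cone of $M\to M/H$, \S\,1.1\par
$\eps$, the element $\xi-1$, \S\,2\par
$[G]$, framed bordism class, Introduction\par
$H$, orthogonal group $\Or(k)$, \S\,1\par
$I$, $I_0$, augmentation ideals, \S\,2\par
$j$, $2$-primary spherical fibration, \S\,1.1\par
$k$, the odd integer $N+1$, \S\,1\par
$\n(u)$, negligible elements, \S\,2.1\par
$\Omega$, open subset of $2\Z_2$, \S\,2.2\par
$q_\nu$, the map $x\mapsto\nu x+\lambda^2x$, \S\,2\par
$R$, $R_0$, representation rings over $\Z_2$, \S\,2\par
$U$, standard module of $H$, \S\,1\par
$\overline V$, the element $V-\dim V$, \S\,1\par
$\xi$, determinant character of $H$, \S\,2\par
\end{multicols}

\begin{thebibliography}{99}

\bibitem{adams}
J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5}
(1966), 21--71.

\bibitem{astey-guest-pastor}
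L.~Astey, M.~A. Guest, and G.~Pastor, \emph{Lie groups as framed
boundaries}, Osaka J. Math. \textbf{25} (1988), 891--907.

\bibitem{atiyah-smith}
M.~F. Atiyah and L.~Smith, \emph{Compact Lie groups and the stable
homotopy of spheres}, Topology \textbf{13} (1974), 135--142.

\bibitem{becker-gottlieb}
J.~C. Becker and D.~H. Gottlieb, \emph{The transfer map and fiber
bundles}, Topology \textbf{14} (1975), 1--12.

\bibitem{becker-schultz}
J.~C. Becker and R.~E. Schultz, \emph{Fixed point indices and left
invariant framings}, Geometric Applications of Homotopy Theory I,
Lecture Notes in Math., vol.~657, Springer, 1978, pp.~1--31.

\bibitem{gershenson}
H.~H. Gershenson, \emph{A problem in compact Lie groups and framed
cobordism}, Pacific J. Math. \textbf{51} (1974), no.~1.

\bibitem{gromoll-meyer}
D.~Gromoll and W.~Meyer, \emph{An exotic sphere with nonnegative
sectional curvature}, Ann. of Math. (2) \textbf{100} (1974), 401--406.

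\bibitem{kamata-minami}
M.~Kamata and H.~Minami, \emph{The special orthogonal groups $SO(2n)$
as framed boundaries}, Kyushu J. Math. \textbf{54} (2000).

\bibitem{knapp}
K.~Knapp, \emph{Rank and Adams filtration of a Lie group}, Topology
\textbf{17} (1978), 41--52.

\bibitem{minami;remarks}
H.~Minami, \emph{Remarks on framed bordism classes of classical Lie
groups}, Publ. Res. Inst. Math. Sci. \textbf{43} (2007), 461--470.

\bibitem{minami;simple}
H.~Minami, \emph{On framed simple Lie groups}, J. Math. Soc. Japan
\textbf{68} (2016), 1219--1229.

\bibitem{minami;remark}
H.~Minami, \emph{A remark on a proof of $[G,L]=0$ for a Lie group
$G$}, arXiv:2203.13189.

\bibitem{mitchell-priddy}
S.~A. Mitchell and S.~B. Priddy, \emph{A double coset formula for Levi
subgroups and splitting $BGL_n$}, Algebraic Topology (Arcata, 1986),
Lecture Notes in Math., vol.~1370, Springer, 1989.

\bibitem{ossa}
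E.~Ossa, \emph{Lie groups as framed manifolds}, Topology \textbf{21}
(1982), 315--323.

\bibitem{quillen}
D.~Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971),
67--80.

\bibitem{snaith}
V.~P. Snaith, \emph{Algebraic cobordism and $K$-theory}, Mem. Amer.
Math. Soc. \textbf{21} (1979), no.~221.

\bibitem{weisman}
C.~S. Weisman, \emph{Some congruences for binomial coefficients},
Michigan Math. J. \textbf{24} (1977), 141--151.

\bibitem{wood}
R.~M.~W. Wood, \emph{Framing the exceptional Lie group $G_2$},
Topology \textbf{15} (1976), 303--320.

\end{thebibliography}

\end{document}
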